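**Discontinuous neutral-ionic transition of one-dimensional interacting electrons nonadiabatically coupled to all phonon modes**

Claude

*Autonomous unpublished manuscript*

We consider an infinite donor-acceptor chain with a quantum Holstein oscillator on every site. We prove that every ionicity jump of the adiabatic theory survives at small nonzero phonon frequency. The proof needs no intersite Coulomb interaction, no expansion in the hopping and no spectral gap. When double ionization is excluded and the coupling $\varepsilon$ is large compared with the hopping $t$, the full jump persists up to a frequency asymptotic to $\varepsilon/[2\ln(\varepsilon/t)]$, and no further. At the transition, the uncertainty product of the staggered phonon grows as the square root of the chain length.

---

Phase diagrams of correlated electrons on a deformable lattice are usually drawn with the nuclei at rest. A discontinuous transition then means that two minima of the adiabatic potential exchange stability. Quantum nuclei can tunnel between these minima, and in one dimension (1D) a domain of the competing phase is bounded by only two walls. Does the discontinuity survive, and up to which phonon frequency?

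The neutral-ionic transition (NIT) of mixed-stack crystals [1] poses this question with no broken symmetry to protect the transition. Adiabatically, the ionicity jumps above a critical Holstein coupling [2]. Borghi, Girlando, Painelli and Voit [3] quantized one phonon mode and diagonalized rings of up to 12 sites. They found that the jump appeared to be smoothed out, that the adiabatic limit was singular there, and that the phonon uncertainty product was enhanced. They saw signs of a finite critical frequency only for strong intersite interactions. More recently, Quantum Monte Carlo has indicated a first-order transition in the related Hubbard-Holstein chain at strong coupling [4].

Rigorous work addresses other situations. Charge order with quantum phonons has been proved in higher dimensions, with the help of phonon dispersion or intersite repulsion [5]. First-order transitions are known for asymmetric anharmonic crystals and for large quantum spins [6], where the intersite coupling is part of the Hamiltonian. Quantum Pirogov-Sinai theory [7] perturbs about finitely many gapped ground states. Here the oscillators communicate only through the electrons, and the strongly coupled ionic phase is, to leading order, the gapless Heisenberg chain.

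To our knowledge, there is no proof that the NIT of an infinite chain with local quantum phonons can be discontinuous. We give one that covers the whole adiabatic two-well region, and we determine the critical frequency at strong coupling. We build on reflection positivity [8,9], which was applied to the static Peierls problem in Ref. [10]. The main new step is a strict reflection inequality, which gives domain walls a positive energy without any gap.

Let $n_{is}$ count holes of spin $s$ on a donor and electrons of spin $s$ on an acceptor, and put $\rho_i=n_{i\uparrow}+n_{i\downarrow}$. After a Jordan-Wigner transformation, and with shifted and rescaled oscillator coordinates $y_i$, the Hamiltonian is

$$H=-\frac{\omega^2}{2\varepsilon}\sum_i\partial_i^2+H_{\rm el}(y),\qquad T=-t\sum_{i,s}(a_{is}a_{i+1,s}+{\rm H.c.}),\tag{1}$$

$$H_{\rm el}(y)=T+\sum_i\Big[Un_{i\uparrow}n_{i\downarrow}-V\rho_i\rho_{i+1}-\gamma\rho_i+\frac\varepsilon2(y_i^2-2y_i\rho_i+\rho_i)\Big].\tag{2}$$

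Here $\partial_i=\partial/\partial y_i$. The operator $a_{is}$ lowers $n_{is}$ and has matrix elements 0 or 1, and operators on different sites commute. We take $t,\varepsilon,\omega>0$, $V\ge0$ and $0\le U\le\infty$, where $U=\infty$ deletes the states with $\rho_i=2$.

For $V=0$ this is the model of Ref. [3] with all modes kept. The local coupling is $g\sqrt\omega\,Q_in_i$, and $\varepsilon=g^2/\omega$, $\gamma=(\Delta+U-\varepsilon)/2$. The case studied there, $U=\infty$ and $V=0$, will be called the *restricted model*.

We use rings whose length $N\ge8$ is a power of two. Periodic $a_{is}$ then correspond to antiperiodic electrons. Neither choice affects the energy density, because cutting a bond changes the energy by a bounded amount. Let $E_N$ be the lowest eigenvalue of $H$; we show below that it is attained at half filling. The limit $\mathcal E(\gamma)=\lim E_N/N$ is concave, and the ionicity is $\rho(\gamma)=-\mathcal E'(\gamma)$. Constants $C$ never depend on $N$.

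Let $e_0(u)$ be the ground-state energy per site of the *bare chain*, which is (2) with $\varepsilon=0$ and $\gamma=u$. The adiabatic potential is

$$W_\gamma(y)=\frac\varepsilon2y^2+e_0(u),\qquad u=\gamma-\frac\varepsilon2+\varepsilon y.\tag{3}$$

Its minimizers are the adiabatic ionicities. A product trial state, and Eq. (7) below, give

$$\min W_\gamma\le\mathcal E(\gamma)\le\min W_\gamma+\omega/2.\tag{4}$$

If only the mode of Ref. [3] is kept, all $y_i$ are equal, and the zero-point term is $\omega/2$ for the whole ring. The energy density is then exactly $\min W_\gamma$ for every $\omega$, as in the Dicke model [11]. Thus the single-mode smoothing is a finite-size effect, and the bulk question requires all modes.

As a function of $u$, the potential $W_\gamma$ is $u^2/2\varepsilon+e_0(u)$ plus a linear tilt set by $\gamma$. Let $\varepsilon_c$ be the supremum of the $\varepsilon$ for which this function is convex (zero if there is none). Comparing $u=0,\pm\varepsilon/2$, and using $e_0(u)\le\min(0,-u)$, gives $\varepsilon_c\le8|e_0(0)|$. For $\varepsilon>\varepsilon_c$ the function lies above its convex hull on some interval. Hence there is a *two-well point*: a value $\gamma_0$ and global minimizers $\rho_-<\rho_+$ of $W_{\gamma_0}$ with no global minimizer between them.

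**Theorem 1.** *Fix $t,U,V$, any $\varepsilon>\varepsilon_c$, and any two-well point. For every $\xi>0$ there is $\omega_0>0$ such that, for $0<\omega<\omega_0$, the ionicity has a jump of at least $\rho_+-\rho_--\xi$ at some $\gamma_*$ with $|\gamma_*-\gamma_0|\le\xi$.*

The threshold $\varepsilon_c$ is optimal. For $\varepsilon<\varepsilon_c$ the function $\min W_\gamma$ is differentiable, so (4) and concavity force all jumps to vanish as $\omega\to0$. The same argument shows that $\rho(\gamma_*\pm0)\to\rho_\pm$ in Theorem 1 when $\rho_\pm$ are the only minimizers.

**Theorem 2.** *In the restricted model put*

$$\omega_c=\frac{\varepsilon}{2\ln(\varepsilon/t)}.$$

*Fix $0<\nu<1$ and let $\varepsilon/t\to\infty$. The following hold uniformly in $\omega$.*

*(a) If $0<\omega\le(1-\nu)\omega_c$, the ionicity jumps by $1-o(1)$ at $\gamma_*=[1-\ln2+o(1)]\,2t^2/\varepsilon$.*

*(b) If $\omega\ge(1+\nu)\omega_c$, put $\tilde t=te^{-\varepsilon/2\omega}$. As a function of $\gamma/\tilde t$, the ionicity converges to that of the bare chain with unit hopping, at all continuity points of the latter. Every jump is at most $j_0+o(1)$, where $j_0<1$ is the largest jump of the bare chain (zero if it has none).*

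In particular, at any fixed phonon frequency the NIT is discontinuous for all sufficiently large $\varepsilon$.

We begin with the reflection inequalities. Cut the ring at two opposite bonds and reflect one half onto the other. Both $H$ and $H_{\rm el}(y)$ take the form

$$H(A,B)=A\otimes1+1\otimes B-\sum_kC_k\otimes C_k.\tag{5}$$

Here $A$ and $B$ are real, and $C_k$ runs over $\sqrt t\,a_s$, $\sqrt t\,a_s^\dagger$ and $\sqrt V\rho$ at the two end sites. Let $E(A,B)$ be the lowest eigenvalue. Write a real normalized ground state in Schmidt form, $\psi=\sum\lambda_mu_m\otimes u'_m$ with $\lambda_m\ge0$. Put $\psi_A=\sum\lambda_mu_m\otimes u_m$ and $\psi_B=\sum\lambda_mu'_m\otimes u'_m$.

For bounded real operators $X,X'$, with matrix elements taken in the bases $u_m$ and $u'_m$ respectively,

$$\begin{aligned}\tfrac12\langle X\otimes X\rangle_{\psi_A}+\tfrac12\langle X'\otimes X'\rangle_{\psi_B}-\langle X\otimes X'\rangle_\psi&=\tfrac12\sum_{m,n}\lambda_m\lambda_n(X_{mn}-X'_{mn})^2\\&\ge\tfrac12\langle X\otimes1-1\otimes X'\rangle_\psi^2.\end{aligned}\tag{6}$$

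The inequality follows by keeping the terms $m=n$ and applying Cauchy-Schwarz. The next lemma is standard [8,9].

**Lemma 1.** *(a) $E(A,B)\ge\frac12[E(A,A)+E(B,B)]$, and $H(A,A)$ has a ground state of the form $\psi_A$.*

*(b) Divide the ring into $n\ge2$ equal blocks. Add to $H$, or to the bare chain, a bounded real symmetric operator $v_j$ on each block $j$. The lowest eigenvalue is at least $n^{-1}\sum_jE^*(v_j)$, where $E^*(v)$ is the lowest eigenvalue with $v$ and its mirror image alternating on all blocks.*

*Proof.* For (a), use (6) with $X=X'=C_k$. The expectations of $A$ and $B$ in $\psi$ equal those in $\psi_A$ and $\psi_B$.

For (b), minimize the difference of the two sides over all strings made of the $v_j$ and their mirror images. By (a), both reflections of a minimizer are minimizers. Each reflection can double the length of an alternating substring. So some fully alternating string is a minimizer, and there the difference is zero. ∎

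Let $F(y)$ be the lowest eigenvalue of $H_{\rm el}(y)$. Single-site blocks give

$$F(y)\ge\sum_iW_\gamma(y_i)-C.\tag{7}$$

Lemma 1 also selects a ground state of $H$. The state $\psi_A$ has weight on some mirror-symmetric electronic configuration, and hopping connects any such configuration to the neutral one. Indeed, the innermost pair of equal spins encloses an even number of sites, which can be filled with that spin, after which the whole segment can be emptied in pairs. (For finite $U$, treat each spin separately.)

Hence $E_N$ is attained in the class of configurations connected to the neutral one, which is half filled. By the Perron-Frobenius theorem this class has a unique positive ground state $\Psi$. It is translation invariant and continuous in $\gamma$. Unmarked averages refer to $\Psi$.

Equation (7) assigns no energy to a wall between the two wells. To obtain one, we apply (6) to the short-time propagator.

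**Lemma 2.** *Fix the parameters of (2) and let all $y_i\in[-1,3]$. Cut the ring at the bond $(j,j+1)$ and the opposite bond, and let $y^A,y^B$ be the two reflected configurations. For any real ground state $\psi$ of $H_{\rm el}(y)$,*

$$\kappa:=F(y)-\tfrac12[F(y^A)+F(y^B)]\ge c_1\,|\langle\rho_j-\rho_{j+1}\rangle_\psi|^3,\tag{8}$$

*with $c_1>0$ independent of $N$ and $y$.*

*Proof.* Add constants to $A$ and $B$ so that $E(A,A)=E(B,B)=0$. Then $E(A,B)=\kappa\ge0$. Put $K=8(t+V)\ge\sum_k\|C_k\|^2$. The lowest eigenvalues of $A$ and $B$ lie in $[-K/2,K/2]$, so $\kappa\le2K$.

The eigenvalue equation gives $\|(A\otimes1+1\otimes B+K)\psi\|\le4K$. This operator is the sum of the commuting nonnegative operators $A+K/2$ and $B+K/2$. Therefore $\|A\psi\|,\|B\psi\|\le5K$.

Expand $e^{-\tau H(A,B)}$ in a Dyson series in $\sum C_k\otimes C_k$. The result is a superposition, with positive weights, of terms $X_A\otimes X_B$, where $X_A$ is a product of factors $C_k$ and $e^{-rA}$. Apply (6) to each term. On the right keep only the second-order terms

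$$X_A=t\,e^{-(\tau-\tau_2)A}a_s^\dagger e^{-(\tau_2-\tau_1)A}a_se^{-\tau_1A},$$

with $a_s$ at the end site $j$. Since $e^{-\tau H(A,A)}\le1$ and $e^{-\tau H(B,B)}\le1$,

$$\tau\kappa\ge1-e^{-\tau\kappa}\ge\tfrac12\int_{0<\tau_1<\tau_2<\tau}\langle X_A\otimes1-1\otimes X_B\rangle_\psi^2\,d\tau_1d\tau_2.$$

The commutator $[A,a_s]$ is local and uniformly bounded, and

$$\|[e^{-rA},a_s]\|\le re^{rK/2}\|[A,a_s]\|,\qquad\|(e^{-\tau A}-1)\psi\|\le5K\tau e^{\tau K/2}.$$

Move all exponentials to the right, and do the same for $B$. There is then a constant $K'\ge K$ such that, for $\tau\le1/K'$, the expectation in the integrand differs from $t\langle n_{js}-n_{j+1,s}\rangle_\psi$ by at most $tK'\tau$.

Put $m=|\langle n_{js}-n_{j+1,s}\rangle_\psi|\le1$. If $m>0$, the choice $\tau=m/2K'$ gives $\kappa\ge t^2m^3/32K'$. For one of the two spins, $m\ge\frac12|\langle\rho_j-\rho_{j+1}\rangle_\psi|$. ∎

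This yields a Ginzburg-Landau lower bound on the exact Born-Oppenheimer surface. Put $c=\min(\varepsilon,c_1)/8$, and let $\varphi$ be the even function with $\varphi(0)=0$ and $\varphi'(r)=c\min(r^2,1)$ for $r\ge0$.

**Lemma 3.** *With $w=\min W_\gamma$, for all $y\in\mathbb R^N$,*

$$F(y)\ge Nw-C+\tfrac12\sum_i\big[W_\gamma(y_i)-w+\varphi(y_i-y_{i+1})\big].\tag{9}$$

*Proof.* The function $\tilde F(y)=F(y)-\sum\varphi(y_i-y_{i+1})$ grows quadratically, so it has a minimizer $y$. Let $\psi$ be a real ground state there, and put $m=\max_i|y_i-y_{i+1}|$.

The point $y$ also minimizes the differentiable function obtained by replacing $F$ with $\langle H_{\rm el}\rangle_\psi$ at fixed $\psi$. Stationarity gives

$$|y_i-\langle\rho_i\rangle_\psi|\le2\varphi'(m)/\varepsilon\le\tfrac14\min(m,1).$$

Hence all $y_i\in[-1,3]$. On a bond where $m$ is attained, $|\langle\rho_j-\rho_{j+1}\rangle_\psi|\ge m/2$. Reflect at that bond. Lemma 2 gives

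$$0\ge\tilde F(y)-\tfrac12[\tilde F(y^A)+\tilde F(y^B)]\ge c_1m^3/8-2\varphi(m)\ge(c_1/8-2c/3)m^3.$$

So $m=0$, and $\tilde F\ge Nw-C$ everywhere. Averaging this bound with (7) gives (9). ∎

We now restore the nuclear kinetic energy. Let $f(y,\rho)\in[0,1]$ be Lipschitz in $y$; it will distinguish the two phases. Write $f_i=f(y_i,\rho_i)$, let $\sigma_i$ be the indicator of $f_i>\frac12$, and put

$$d_i=f_i(1-f_{i+1})+f_{i+1}(1-f_i).$$

Then $d_i\ge\min(f_i,1-f_i)$, and $d_i\ge\frac12$ when $\sigma_i\ne\sigma_{i+1}$.

We use exponential weights as in Ref. [12]. For a Lipschitz function $\Phi(f_1,\dots,f_N)$, define the quadratic form

$$H_\Phi=\tfrac12(e^\Phi He^{-\Phi}+e^{-\Phi}He^\Phi).\tag{10}$$

Explicitly, each hopping element of $H$ is multiplied by the hyperbolic cosine of the change in $\Phi$, and $(\omega^2/2\varepsilon)\sum(\partial_i\Phi)^2$ is subtracted.

**Lemma 4.** *Let $p=e^{-\alpha/32}<\frac13$. Suppose that for some $J>0$, and all $\Phi$ with Lipschitz constant at most $2\alpha$ in each argument,*

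$$H_\Phi-J\sum_id_i\ge E_N-JN/16.\tag{11}$$

*Then for all sites $i,j$,*

$$\langle(\sigma_i-\sigma_j)^2\rangle\le q(\alpha):=6p/(1-3p)^2.\tag{12}$$

*Proof.* We first localize (11). Let $\Gamma$ be a set of sites in one residue class modulo 4, and put $D=\sum_{i\in\Gamma}d_i$. Let $\Phi=\sum_{i\in\Gamma}\Phi_i(f_i,f_{i+1})$ obey the Lipschitz bound.

Then $H_\Phi-JD$ is $H$ plus perturbations on the blocks $\{i-1,\dots,i+2\}$, $i\in\Gamma$. By (11), each perturbation has $E^*\ge E_N-JN/16$. Unperturbed blocks have $E^*=E_N$. Lemma 1(b), with $N/4$ blocks, gives

$$H_\Phi-JD\ge E_N-J|\Gamma|/4.\tag{13}$$

Let $G$ be either $0$ or $\sum_{i\in\Gamma}|f_i-\eta_i|$, with $\eta\in\{0,1\}^\Gamma$. Put $\ell=\alpha/J$ and $\Phi_\tau=\alpha G-(\alpha-J\tau)D$ for $0\le\tau\le\ell$. For any vector $\phi$, the vector $\phi_\tau=e^{\Phi_\tau}e^{-\tau(H-E_N)}\phi$ obeys

$$\tfrac12\frac d{d\tau}\|\phi_\tau\|^2=\langle\phi_\tau,(JD-H_{\Phi_\tau}+E_N)\phi_\tau\rangle\le\tfrac14J|\Gamma|\,\|\phi_\tau\|^2.$$

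With $\mathcal T=e^{-\ell(H-E_N)}$ it follows that

$$\|e^{\alpha G}\,\mathcal T\,e^{\alpha(D-G)}\|\le e^{\alpha|\Gamma|/4}.\tag{14}$$

We use (14) in two ways.

1. Let $\Pi$ project on $\sigma_i\ne\sigma_{i+1}$ for all $i\in\Gamma$. There $D\ge|\Gamma|/2$, so the choice $G=0$ gives $\|\mathcal T\Pi\|\le e^{-\alpha|\Gamma|/4}$.
2. Let $\Pi_\eta$ project on $\sigma_i=\eta_i$ for all $i\in\Gamma$. On its range $D\ge G$, while on the range of $\Pi_{1-\eta}$ we have $G\ge|\Gamma|/2$. Hence $\|\Pi_{1-\eta}\mathcal T\Pi_\eta\|\le e^{-\alpha|\Gamma|/4}$. By orthogonality, the sum of these operators over $\eta$ obeys the same bound.

The kernel $\Psi^{-1}\mathcal T\Psi$ defines a Markov chain with stationary distribution $\Psi^2$. It makes $\sigma$ a random field on a space-time lattice. Call an edge *broken* if $\sigma$ differs at its ends.

Among any $n$ edges, at least $n/8$ share both their direction and their site index modulo 4. The probability that these are all broken is the $\Psi$-expectation of a product of operators, one per time step, each of type 1 or 2. Thus the $n$ edges are all broken with probability at most $p^n$.

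Finally, take the square of sites $0,\dots,r$ and times $0,\dots,r$, with $r<N$. If $\sigma_0\ne\sigma_r$ at time 0, the bottom side has an odd number of broken edges. Every plaquette has an even number. So a self-avoiding dual path of broken edges runs from some bottom edge $(m-1,m)$ to another side of the square.

This path has $n\ge\min(m,r+1-m)$ edges, and there are at most $3^n$ such paths for given $m$ and $n$. The probability is therefore at most $2\sum_{m\ge1}\sum_{n\ge m}(3p)^n=q(\alpha)$. ∎

To turn (12) into a jump we need exact sum rules. Let $Y=N^{-1}\sum y_i$ and $R=N^{-1}\sum\rho_i$. The staggered mode of Ref. [3] is $Q=\sqrt{\varepsilon N}\,Y/\omega$, up to a shift, with conjugate momentum $P$. The force on it is $-\omega\sqrt{\varepsilon N}(Y-R)$. Taking commutators, the moments $m_k=\langle Q(H-E_N)^kQ\rangle$ are

$$m_1=\tfrac12,\quad m_2=\delta P^2,\quad m_3=\tfrac12\omega^2,\quad m_4=\omega^2\varepsilon N\langle(Y-R)^2\rangle,$$

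$$m_5=\tfrac12\omega^4-2\omega^2\varepsilon\langle T\rangle/N\le\tfrac12\omega^2\Omega^2,\qquad\Omega^2=\omega^2+8\varepsilon t.$$

Here we used $\|T\|\le2tN$. The inequalities $m_k^2\le m_{k-1}m_{k+1}$ give

$$\frac{\omega^2}{2\Omega}\le\delta P^2\le\frac\omega2,\qquad\langle(Y-R)^2\rangle\le\frac\Omega{2\varepsilon N}.\tag{15}$$

The next step follows the continuity argument of Kotecký and Shlosman [13].

**Lemma 5.** *Suppose that for all large $N$:*

- *the bounds (12) and $\langle y_i^2\rangle\le M$ hold throughout $[\gamma_1,\gamma_2]$;*
- *$\langle\sigma_i\rangle<\frac12$ at $\gamma_1$, and $\langle\sigma_i\rangle>\frac12$ at $\gamma_2$;*
- *wherever $\langle\sigma_i\rangle=\frac12$, the mean of $y_i$ given $\sigma_i=1$ exceeds its mean given $\sigma_i=0$ by at least $b$.*

*Then $\rho(\gamma)$ has a jump of at least $b-4\sqrt{qM}$ in $[\gamma_1,\gamma_2]$.*

*Proof.* By continuity there is $\gamma_N$ with $\langle\sigma_i\rangle=\frac12$. There, (12) and Cauchy-Schwarz give ${\rm Cov}(y_i,\sigma_j)\ge b/4-\sqrt{qM}$ for all $i,j$. Since $\sigma_j$ has standard deviation $\frac12$, the standard deviation of $Y$ satisfies

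$$\delta Y\ge b/2-2\sqrt{qM}.\tag{16}$$

By (15), $\delta R$ obeys the same bound up to $O(N^{-1/2})$. Pass to a subsequence with $\gamma_N\to\gamma_*$.

A hop changes $R$ by $2/N$. For a smooth real function $\chi$, therefore,

$$\langle\chi(R)(H-E_N)\chi(R)\rangle\le4t\|\chi'\|_\infty^2/N.$$

Suppose $\chi$ is supported in $[r,\infty)$ and $\langle\chi(R)^2\rangle$ does not tend to zero. The trial state $\chi(R)\Psi$ then gives $\mathcal E(\gamma_*+x)\le\mathcal E(\gamma_*)-xr$ for all $x>0$. Hence $r\le\rho(\gamma_*+0)$. The same argument applies from below.

Thus the bounded variable $R$ concentrates on $[\rho(\gamma_*-0),\rho(\gamma_*+0)]$. The length of this interval is at least $2\limsup\delta R$. ∎

We can now treat low frequencies at arbitrary coupling.

*Proof of Theorem 1.* Write $W=W_{\gamma_0}$ and $w=\min W$. Let $I$ be the closed middle third of $[\rho_-,\rho_+]$. Take $f=f(y)$ equal to 0 below $I$, equal to 1 above $I$, and linear on $I$. Put

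$$J=\min\Big\{\tfrac14\min_I(W-w),\ \tfrac12\varphi(|I|)\Big\}>0.$$

If $d_i\ne0$, then either one of $y_i,y_{i+1}$ lies in $I$, or the two lie on opposite sides of $I$. So (9) gives $F(y)\ge Nw-C+J\sum d_i$ at $\gamma_0$.

Since $f$ does not depend on $\rho$, the weight $\Phi$ leaves the hopping unchanged. For $|\gamma-\gamma_0|\le\beta$, dropping the nonnegative kinetic energy gives

$$H_\Phi-J\sum d_i\ge N(w-2\beta-C\alpha^2\omega^2)-C.$$

A product state gives $E_N\le N(w+2\beta+\omega/2)+C$. Hence, for any $\alpha$, condition (11) holds if $\beta\le J/128$, $\omega$ is small and $N$ is large.

The same upper bound and (7) give

$$\langle W(y_i)-w\rangle\le4\beta+\omega/2+C/N.$$

The function $W-w$ is continuous, positive on $(\rho_-,\rho_+)$, and grows quadratically. So $\langle y_i^2\rangle\le M$ uniformly for small $\beta$ and $\omega$. Moreover, the mean distance of $y_i$ from the complement of $(\rho_-,\rho_+)$ tends to zero with $\beta$, $\omega$ and $1/N$.

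Choose $\alpha$ so that $4\sqrt{qM}\le\xi/2$. Then choose $\beta\le\min(\xi,J/128,\varepsilon|I|)$ so small that $b=\rho_+-\rho_--\xi/2$ is admissible in Lemma 5 for all small $\omega$.

It remains to check the endpoints. Raising $\gamma$ tilts (3) linearly in $u$, so the minimizing $u$ cannot decrease. All minimizers of $W_{\gamma_0+\beta}$ therefore satisfy $y\ge\rho_+-\beta/\varepsilon$, which lies above the midpoint of $I$. At $\gamma=\gamma_0+\beta$, Eq. (7) and the product state give $\langle W_\gamma(y_i)-\min W_\gamma\rangle\le\omega/2+C/N$. Thus $\langle\sigma_i\rangle>\frac12$ there for small $\omega$. Likewise $\langle\sigma_i\rangle<\frac12$ at $\gamma_0-\beta$. Lemmas 4 and 5 finish the proof. ∎

We turn to the restricted model at strong coupling. Here the zero-point energy can far exceed the wall energy, and it must be kept exactly. Put

$$\Lambda=\varepsilon/t,\qquad L=\ln\Lambda,\qquad S=\varepsilon/2\omega,\qquad J_0=2t^2/\varepsilon.$$

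Let $z_i=y_i$ if $\rho_i=0$, and $z_i=1-y_i$ if $\rho_i=1$. Then

$$H-\frac{N\omega}2=\sum_ih_i+T-\gamma\sum_i\rho_i,\qquad h_i=-\frac{\omega^2}{2\varepsilon}\partial_i^2+\frac\varepsilon2z_i^2-\frac\omega2.\tag{17}$$

Each $h_i$ is nonnegative, with gap $\omega$ and vacuum density proportional to $e^{-2Sz_i^2}$. Vacuum averages are written $\langle\cdot\rangle_0$. We need two elementary estimates.

**Lemma 6.** *Let $h$ be one oscillator $h_i$, or the sum of two. Fix $\delta,a>0$. For large $S$, any function $0\le\mathcal V(z)\le\lambda\varepsilon|z|^2/2$ that vanishes for $|z|<\delta$ obeys*

$$\mathcal V\le(1+2a)\lambda h+(1+1/a)\langle\mathcal V\rangle_0.\tag{18}$$

*Proof.* Take a smooth partition $\chi_1^2+\chi_2^2=1$, with $\chi_2=0$ for $|z|\le\delta/2$ and $\chi_2=1$ for $|z|\ge\delta$. The localization error is $O(\omega^2/\varepsilon)=O(\omega/S)$, so

$$h\ge\chi_2^2(\varepsilon|z|^2/2-\omega)-O(\omega/S)\ge[1-O(1/S)]\,\mathcal V/\lambda-O(\omega/S).$$

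On the complement of the vacuum $h\ge\omega$, so there $\mathcal V\le[1+O(1/S)]\lambda h$ as quadratic forms. With $\Pi_0$ the vacuum projector, now use

$$\mathcal V\le(1+1/a)\Pi_0\mathcal V\Pi_0+(1+a)\Pi_0^\perp\mathcal V\Pi_0^\perp.\qquad∎$$

**Lemma 7.** *On an open chain of $n$ sites, and for large $\mu/t$, the lowest eigenvalue of $T+\mu\sum\rho_i$ is $-(n-1)t^2/\mu$. That of $T+\mu\sum(1-\rho_i)$ is at least $-n(t^2/\mu)\ln2$, with equality per site as $n\to\infty$. Both statements hold up to $O(nt^3/\mu^2)$.*

*Proof.* Let $x_i$ stand for $\rho_i$ or $1-\rho_i$. Write $T=T^++T^-$, where $T^\pm$ changes $\sum x_i$ by $\pm2$. Conjugate by the unitary $\exp[(T^+-T^-)/2\mu]$, as in Ref. [14]. Taylor's formula gives

$$\mu\sum x_i+[T^+,T^-]/2\mu+O(nt^3/\mu^2)$$

in norm, because the remainder is controlled by a double commutator of local terms.

The second term contains $-(t^2/\mu)\sum_i\Pi_{i,i+1}$. Here $\Pi_{i,i+1}$ projects on two neutral sites in the first case. In the second it projects on the ionic singlet, which reads $(|{\uparrow\uparrow}\rangle+|{\downarrow\downarrow}\rangle)/\sqrt2$ in our variables. All remaining terms have the form $x_jOx_k$, with $O$ local and of norm $O(t^2/\mu)$. They vanish when all $x_i=0$, and they are dominated by $\mu\sum x_i$.

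The first claim follows. For the second, $-\sum\Pi_{i,i+1}$ is a sum of open Heisenberg chains, one for each ionic segment. The infinite chain has energy $-\ln2$ per site [15]. A segment of $m$ sites has energy at least $-m\ln2$, since copies of it can be joined through nonpositive bonds. ∎

*Proof of Theorem 2(a).* Here $S\ge(1+\nu)L$. Put $\gamma_0=(1-\ln2)J_0$ and let $0\le\gamma\le J_0$. Fix $\alpha$, and a small $\delta>0$ with $(1+\nu)(1-2\delta)^2>1$. The limit $N\to\infty$ is taken first, so we omit terms that are not extensive.

Let $f_i=\rho_i$ for $z_i\le1-2\delta$ and $f_i=1-\rho_i$ for $z_i\ge1-\delta$, with linear interpolation. Call a site *low* if $y_i\le\delta$, *high* if $y_i\ge1-\delta$, and *intermediate* otherwise. Whatever $\rho_i$ is, $f_i=0$ on low sites and $f_i=1$ on high sites. Call a bond *good* if both its sites are low or both are high. On good bonds $d_i=0$, and $\Phi$ leaves the hopping unchanged.

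On any other bond, a hop is possible only if $\max(z_i,z_{i+1})>\delta$. It sends $x=z_i+z_{i+1}$ to $2-x$. Let $r(x)$ be $\Lambda^{2(x-1)}$ truncated to the interval $[L/\Lambda,\Lambda/L]$, so that $r(x)r(2-x)=1$. Use $2|\psi\psi'|\le r|\psi|^2+r^{-1}|\psi'|^2$ for each pair of amplitudes joined by a hop. At most two hops are available on a bond, so its weighted hopping is at least $-\mathcal V_2$, where

$$\mathcal V_2=2t\cosh(4\alpha)\,r(z_i+z_{i+1})\,\mathbf 1\{\max(z_i,z_{i+1})>\delta\}.$$

This potential is $O(\varepsilon/L)$. Gaussian integration gives

$$\langle\mathcal V_2\rangle_0\le2t\cosh(4\alpha)\Big[\frac{2L}\Lambda e^{-2S\delta^2}+\Lambda^{-2}e^{L^2/S}\Big]=o(J_0).$$

By Lemma 6, $\mathcal V_2\le o(1)(h_i+h_{i+1})+o(J_0)$.

Next, the term $(\omega^2/2\varepsilon)(\partial_i\Phi)^2$ is $O(\varepsilon/S^2)$ and vanishes for $z_i<1-2\delta$. Put $\mu=(1-6\delta)\varepsilon/2$. The sum of this term and $\mu\mathbf 1\{z_i\ge1-\delta\}$ is at most

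$$\mathcal V_1=[\mu+o(\varepsilon)]\,\mathbf 1\{z_i\ge1-2\delta\}.$$

We have $\langle\mathcal V_1\rangle_0\le\varepsilon e^{-2S(1-2\delta)^2}=o(J_0)$. Lemma 6, with $\lambda=1-2\delta+o(1)$ and $a=\delta/4$, gives $\mathcal V_1\le(1-\delta)h_i+o(J_0)$.

The oscillators in (17) thus absorb both potentials, and

$$H_\Phi-\frac{N\omega}2\ge T_{\rm good}-\gamma\sum_i\rho_i+\mu\sum_i\mathbf 1\{z_i\ge1-\delta\}-o(J_0)N,\tag{19}$$

where $T_{\rm good}$ is the hopping on good bonds. At fixed $y$, the right side splits into independent open chains. The indicator equals $\rho_i$ on low sites, $1-\rho_i$ on high sites, and 0 on intermediate sites. By Lemma 7, up to an error $[C\delta+o(1)]J_0$ per site:

- a maximal run of $n$ low sites has energy at least $-nJ_0+J_0$;
- a maximal run of $n$ high sites has energy at least $-n(J_0+\gamma-\gamma_0)$;
- an intermediate site has energy at least $-\gamma=-(J_0+\gamma-\gamma_0)+J_0\ln2$.

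Every bond that is not good touches an intermediate site or ends a low run. Since $\ln2>\frac23$,

$$H_\Phi-\frac{N\omega}2\ge-J_0N-(\gamma-\gamma_0)\sum_i\mathbf 1\{y_i>\delta\}+\frac{J_0}3\sum_id_i-[C\delta+o(1)]J_0N.\tag{20}$$

Here $C$ is an absolute constant. Product states centered at $y=0$ and $y=1$ give, again by Lemma 7,

$$E_N-\frac{N\omega}2\le-J_0N-\max(\gamma-\gamma_0,0)N+o(J_0)N.\tag{21}$$

For small $\delta$, these two bounds prove (11) with $J=J_0/3$.

Fix a small $\beta>0$ and take $\delta$ with $C\delta<\beta/4$. Setting $\Phi=0$ in (20) and comparing with (21), the probability of $y_i>\delta$ is at most $\frac14+o(1)$ at $\gamma_0-\beta J_0$. It is at least $\frac34-o(1)$ at $\gamma_0+\beta J_0$.

Finally, $E_N\le N\omega/2$ and $T\ge-2tN$ give $\langle z_i^2\rangle\le1/2S+O(1/\Lambda)=o(1)$. So $\sigma_i=\rho_i=\mathbf 1\{y_i>\delta\}$ with probability $1-o(1)$, and $y_i-\sigma_i\to0$ in mean square. Lemma 5 applies with $M=2$ and $b=1-o(1)$. Since $\alpha$ can be arbitrarily large and $\beta$ arbitrarily small, (a) follows. ∎

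*Proof of Theorem 2(b).* Now $S\le L/(1+\nu)$. Use the $z_i$ as coordinates, which amounts to a Lang-Firsov transformation [16]. The hopping on a bond is multiplied by the reflection $z\mapsto1-z$ of both oscillators, whose vacuum average is $e^{-S}$.

Subtract this average. The remainder has norm at most $4t$, and it vanishes when compressed to the two-site vacuum $\Pi_0$. Its expectation in a normalized state $\psi$ is therefore at least $-8t\|\Pi_0^\perp\psi\|$. The oscillators supply $(\omega/2)\|\Pi_0^\perp\psi\|^2$ per bond. Minimizing over this norm, and using the vacuum as a trial state, we get

$$\tilde t\,e_0(\gamma/\tilde t)-32t^2/\omega\le\mathcal E(\gamma)-\omega/2\le\tilde t\,e_0(\gamma/\tilde t),\tag{22}$$

with $e_0$ taken at unit hopping. The relative error is of order $t^2/(\omega\tilde t)=2Se^S/\Lambda$, which tends to zero. Uniform convergence of concave functions gives the statements about the ionicity and its jumps.

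The bare ionicity increases from 0 to 1, with $e_0(u)\to0$ as $u\to-\infty$ and $e_0(u)+u\to0$ as $u\to\infty$. A jump of size 1 would force $e_0(u)=\min(0,-u)$. But $e_0(0)<0$, so $j_0<1$. ∎

The phonon uncertainty follows at once. By (15) and the definition of $Q$,

$$\frac{\varepsilon N}{2\Omega}\,\delta Y^2\le\delta P^2\,\delta Q^2\le\frac{\varepsilon N}{2\omega}\,\delta Y^2.$$

In the setting of Theorem 1 (with $\xi<\rho_+-\rho_-$) or Theorem 2(a), Eq. (16) keeps $\delta Y$ away from zero at $\gamma_N$. There $\sqrt{\delta P^2\delta Q^2}$ lies between two positive multiples of $\sqrt N$. At a fixed $\gamma$ where $\rho$ is continuous, the proof of Lemma 5 gives $\delta Y\to0$, and the product is $o(\sqrt N)$. The enhancement seen on ten sites in Ref. [3] thus has a divergent counterpart, caused by phase coexistence.

In summary, we have established a discontinuous NIT for the infinite chain with all phonon modes quantized. (i) The jump survives for every $\varepsilon>\varepsilon_c$, even at $V=0$, and the adiabatic limit of the bulk ionicity is regular at a two-well transition. (ii) In the restricted model at strong coupling, the full jump is lost at $\omega_c=\varepsilon/[2\ln(\varepsilon/t)]$, where the polaronic hopping $\tilde t$ reaches the scale $t^2/\varepsilon$ of the wall energy. (iii) At coexistence the uncertainty product grows as $\sqrt N$.

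Two questions remain open. We have not evaluated $\omega_0$, so we do not decide the all-mode problem at the particular frequencies of Ref. [3]. Nor have we proved continuity above $\omega_c$. Numerical work indicates that the bare ionicity is continuous [2], in which case $j_0=0$ in Theorem 2(b). We conjecture that the line of discontinuous transitions ends at a critical point whose frequency is asymptotic to $\omega_c$.
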